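\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\bigO}{\mathcal{O}}

\title{Efficient Constant-Approximate Strong Equilibria\\ Always Exist in Generalized Network Creation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In generalized network creation games, selfish agents buy incident edges of a weighted host graph, at a price of $\alpha$ per unit of length, in order to be close to all other agents. Much is known about the quality of equilibria in these games, but little about their existence. For unilateral edge formation, the known approximate Nash equilibria have a factor that grows polynomially in $\alpha$ or in the number of agents, even for Euclidean instances. For bilateral edge formation, the existence of exact and of approximate equilibria was posed as an open problem.

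We show that every host graph with arbitrary non-negative weights has a spanning tree that is a $20$-approximate \emph{strong} equilibrium and whose social cost is within a constant factor of the optimum. The tree can be computed in polynomial time, and the same tree works for every $\alpha$ and for both the unilateral and the bilateral game. The proof rests on a new kind of shallow-light tree, in which neither endpoint of an edge has a much shorter connection to the other side of that edge. We also show that a constant factor is unavoidable in the bilateral game. Even with metric weights, a connected pairwise stable network need not exist, and deciding whether one exists is NP-complete.
\end{abstract}

\section{Introduction}
Large communication networks are built by many independent parties, each of which pays for its own links and cares about its own quality of service. The \emph{network creation game (NCG)} of Fabrikant, Luthra, Maneva, Papadimitriou, and Shenker~\cite{NCG} is the standard model of this process. Since physical links have lengths, Bil\`o, Friedrich, Lenzner, and Melnichenko~\cite{GNCG} extended it to the \emph{generalized network creation game (GNCG)}, which is played on a weighted host graph. Gawendowicz, Lenzner, and Weyand~\cite{BGNCG} recently introduced the \emph{bilateral} version (BGNCG), where both endpoints have to agree to an edge. They studied how cooperation among the agents affects its price of anarchy.

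The price of anarchy describes the equilibria of an instance, provided that there are any. With weighted edges, equilibria have been found only for special instances, and the authors of~\cite{BGNCG} single out the existence of exact or approximate equilibria as an open problem for this whole family of models. The question is also a basic one for a planner who can propose a network but cannot enforce it. Is there always a proposal that no agent, and no group of agents, has much reason to reject? Can such a proposal also be socially good?

In this paper we answer both questions affirmatively, with constant factors and without any assumption on the weights or on the edge price.

\subsection{Model and Notation}
An instance consists of a complete host graph $H$ on a set $V$ of $n\ge2$ agents, non-negative edge weights $w$, and a parameter $\alpha>0$. It is \emph{metric} if $w$ satisfies the triangle inequality. As in~\cite{BGNCG}, weight $0$ is allowed. A \emph{network} $G$ is a spanning subgraph of $H$. We write $w(G)$ for its total weight, $d_G$ for its shortest-path distance, and $\MST(G)$ for the weight of a minimum spanning tree of $G$. The \emph{distance cost} of agent $u$ is $d_G(u,V)=\sum_{v\in V}d_G(u,v)$, which is infinite if $G$ is disconnected. Her \emph{edge cost} is $\alpha$ times the total weight of the edges she pays for, and $\cost(u,G)$ is the sum of the two. The \emph{social cost} is $\sum_u\cost(u,G)$, and a \emph{social optimum} minimizes it. Let $\beta\ge1$.

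In the BGNCG every agent pays for all her incident edges. We use the following solution concepts.
\begin{itemize}
\item \textbf{Pairwise Stability (PS)~\cite{JW96}:} No agent can strictly decrease her cost by removing one incident edge, and no two agents both strictly decrease their costs by adding the edge between them.\footnote{Because of infinite costs, a network with three or more components satisfies this condition vacuously. As in~\cite{BGNCG}, only connected pairwise stable networks are of interest.}
\item \textbf{Approximate Bilateral Neighborhood Equilibrium ($\beta$-BNE):} There is no agent $u$ and network $G'$, differing from $G$ only in edges at $u$, such that $\beta\cdot\cost(u,G')<\cost(u,G)$ and every new neighbor of $u$ strictly decreases her cost.
\item \textbf{Approximate Bilateral Strong Equilibrium ($\beta$-BSE):} There is no non-empty coalition $\Gamma\subseteq V$ and network $G'$ such that every added edge has both endpoints in $\Gamma$, every removed edge has an endpoint in $\Gamma$, and $\beta\cdot\cost(u,G')<\cost(u,G)$ for all $u\in\Gamma$.
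\end{itemize}
For $\beta=1$, the last two are the BNE and the BSE of~\cite{FGLZ,BGNCG}.

In the GNCG every agent chooses a set of incident edges and pays for these. The network is the union of the chosen sets.
\begin{itemize}
\item \textbf{Approximate Strong Equilibrium ($\beta$-SE):} No non-empty coalition $\Gamma$ can change its choices so that the new network $G'$ satisfies $\beta\cdot\cost(u,G')<\cost(u,G)$ for all $u\in\Gamma$. If this is required only for $|\Gamma|=1$, we get an \emph{approximate Nash equilibrium ($\beta$-NE)}.
\end{itemize}

\subsection{Related Work}
The NCG~\cite{NCG} and its bilateral version by Corbo and Parkes~\cite{CP} have unit weights, and there a star or a clique is a Nash equilibrium or pairwise stable, respectively. Coalitions were studied in these games by Andelman, Feldman, and Mansour~\cite{AFM} and by Friedrich, Gawendowicz, Lenzner, and Zahn~\cite{FGLZ}.

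For the GNCG, Bil\`o, Friedrich, Lenzner, and Melnichenko~\cite{GNCG} find exact Nash equilibria for tree metrics and, for some ranges of $\alpha$, for weights in $\{1,2\}$. For general metrics they state the existence of a $3(\alpha+1)$-NE. Closest to our work is that of Friedemann, Friedrich, Gawendowicz, Lenzner, Melnichenko, Peters, Stephan, and Vaichenker~\cite{Euclid}. They ask for \emph{$(\beta,\gamma)$-networks}, that is, for $\beta$-NE whose social cost is at most $\gamma$ times the optimum. For arbitrary weights they obtain $(\alpha+1,\frac\alpha2+1)$. For Euclidean instances they obtain $(n-1,n-1)$ and $(\bigO(\alpha^{2/3}),\bigO(\alpha^{2/3}))$, with constant factors in special cases such as $\alpha\le n^{1/3}$ and grids. They also show that $\gamma=1$ can force $\beta\in\Omega(\sqrt\alpha)$. These results do not cover coalitions. For the BGNCG, the price of anarchy on general host graphs is $\Theta(\alpha)$ for PS, BNE, and BSE~\cite{BGNCG}. We are not aware of any general existence result for this game.

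Similar questions have been studied in other models. Anshelevich, Dasgupta, Tardos, and Wexler~\cite{ADTW} find socially optimal $3$-approximate equilibria in a game where agents only need connectivity, and Albers~\cite{Albers} studies approximate strong equilibria under fair cost sharing. Moscibroda, Schmid, and Wattenhofer~\cite{MSW} prove non-existence and hardness for a unilateral game with directed links of uniform price. For general utility functions, pairwise stable networks need not exist~\cite{JWatts}.

Our proofs build on several ideas from network design. Rooting a tree at a median to bound its routing cost goes back to Wong~\cite{Wong}. Trees that have low weight and approximately preserve the distances from a root are due to Awerbuch, Baratz, and Peleg~\cite{ABP} and to Khuller, Raghavachari, and Young~\cite{KRY}. Hierarchies in which every cluster contains a ball around its center are known for metric spaces, as Christ's dyadic cubes~\cite{Christ} and as net-trees~\cite{HM}. These link arbitrary pairs of points, so they do not give subtrees of a non-metric host graph with the same lengths, and their weight can exceed that of a minimum spanning tree by a logarithmic factor. We use the greedy spanner of Alth\"ofer, Das, Dobkin, Joseph, and Soares~\cite{ADDJS}. Our weight bound charges each scale to the decrease of a potential, an idea from the analysis of light spanners by Borradaile, Le, and Wulff-Nilsen~\cite{BLW} and by Le and Solomon~\cite{LS}.

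\subsection{Our Contribution}
Our main result, Theorem~\ref{thm:main}, is that every instance of either game has a network that is both stable and efficient up to constant factors. Table~\ref{tab:results} compares it with the earlier bounds. Constant factors were not known even for single-agent deviations in the Euclidean plane. We obtain them for all weights and for coalitions of any size, with one tree that does not depend on $\alpha$. Thus, although an exact strong equilibrium can be worse than the optimum by a factor of $\Theta(\alpha)$~\cite{BGNCG}, a planner can always find an approximate one that loses only a constant.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llllll}
\toprule
Game & Weights & Concept & Stability $\beta$ & Efficiency $\gamma$ & Source\\
\midrule
GNCG & arbitrary & NE & $\alpha+1$ & $\alpha/2+1$ & \cite{Euclid}\\
GNCG & Euclidean & NE & $\bigO(\alpha^{2/3})$ & $\bigO(\alpha^{2/3})$ & \cite{Euclid}\\
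\midrule
GNCG & arbitrary & NE, SE & $20$ & $\bigO(1)$ & Thm.~\ref{thm:main}\\
BGNCG & arbitrary & BNE, BSE & $20$ & $\bigO(1)$ & Thm.~\ref{thm:main}\\
BGNCG & metric & PS & \multicolumn{2}{l}{existence is NP-complete} & Thm.~\ref{thm:hard}\\
BGNCG & metric & BNE, BSE & \multicolumn{2}{l}{some $\beta_0>1$ is unattainable} & Cor.~\ref{cor:none}\\
\bottomrule
\end{tabular}
\caption{Earlier and new results on the existence of equilibria with weighted edges.}
\label{tab:results}
\end{table}

The technical core is a statement about graphs. Every weighted graph has a shallow-light spanning tree that is also \emph{padded}, a relaxation of the cut property of minimum spanning trees. Section~\ref{sec:prelim} shows that shallow padded trees are stable, and Section~\ref{sec:general} constructs them and bounds their weight. The constant $\gamma$ from our proof is large, of order $10^8$ for $\beta=20$, and we have not tried to optimize it.

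Section~\ref{sec:metric} answers the existence question of~\cite{BGNCG} for exact equilibria. The answer is negative for all three bilateral solution concepts and every $\alpha$, even with metric weights. So the best stability factor that can be guaranteed in the BGNCG is a constant strictly greater than~$1$.

\section{Preliminaries}\label{sec:prelim}
We first reduce stability to two properties of a tree, neither of which involves $\alpha$. Let $T$ be a spanning tree of a connected weighted graph $Q$, rooted at $r$. For $u\ne r$, let $p(u)$ be the parent of $u$ and let $\ell(u)=w(u,p(u))$. Let $T_u$ be the set of descendants of $u$, including $u$.

\begin{definition}
The tree $T$ is \emph{$s$-shallow} in $Q$ if $d_T(r,v)\le s\cdot d_Q(r,v)$ for all nodes $v$. It is \emph{$\beta$-padded} in $Q$ if every $u\neq r$ satisfies
\begin{align}
d_Q(u,x)&\ge \ell(u)/\beta\qquad\text{for all }x\notin T_u,\tag{P1}\label{P1}\\
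d_Q(p(u),x)&\ge \ell(u)/\beta\qquad\text{for all }x\in T_u.\tag{P2}\label{P2}
\end{align}
\end{definition}

A minimum spanning tree is $1$-padded and a shortest-path tree is $1$-shallow. The difficulty is to have both properties at once.

A \emph{median} of $H$ is a node $r$ that minimizes $d_H(r,V)$. A shallow tree rooted at a median gives every agent nearly the lowest possible distance cost.

\begin{lemma}\label{lem:median}
If $T$ is $s$-shallow in $H$ and rooted at a median, then $d_T(u,V)\le 3s\cdot d_H(u,V)$ for all $u\in V$.
\end{lemma}
\begin{proof}
For every $v$ we have
\[
d_T(u,v)\le s\bigl(d_H(u,r)+d_H(r,v)\bigr)\le s\bigl(d_H(u,v)+2d_H(r,v)\bigr).
\]
Sum over $v$ and use $d_H(r,V)\le d_H(u,V)$.
\end{proof}

An agent can therefore gain a large factor only by saving on edges. Padding ensures that every coalition has a member who fails to do so.

\begin{lemma}\label{lem:stable}
Let $\beta\ge3$, and let $T$ be $\beta$-padded and $\frac\beta3$-shallow in $H$ and rooted at a median $r$. Then the following hold for every $\alpha>0$.
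\begin{enumerate}
\item[(1)] In the BGNCG, $T$ is a $\beta$-BSE.
\item[(2)] In the BGNCG, $T$ is a $\beta$-BNE, even if new neighbors cannot refuse an edge.
\item[(3)] In the GNCG, $T$ is a $\beta$-SE when every $u\ne r$ buys exactly the edge $\{u,p(u)\}$ and $r$ buys nothing.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\beta\cdot\cost(u,G')<\cost(u,T)$. Then $G'$ is connected. Lemma~\ref{lem:median} gives $d_T(u,V)\le\beta\, d_H(u,V)\le\beta\, d_{G'}(u,V)$, and hence
\begin{equation}\label{eq:save}
\text{the edge cost of $u$ in $G'$ is less than $1/\beta$ times her edge cost in $T$.}
\end{equation}

\emph{Proof of (1).} Suppose that a coalition $\Gamma$ moves to a connected network $G'$ and that \eqref{eq:save} holds for all its members. Since $G'\ne T$ is connected, it contains a new edge. Let $Z\subseteq\Gamma$ be the set of endpoints of new edges, and choose $u\in Z$ with no proper descendant in $Z$. As $|Z|\ge2$, we have $u\ne r$.

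If $c$ is a child of $u$, then no new edge touches $T_c$, so $G'$ must still contain $\{c,u\}$. Thus $u$ has lost at most her parent edge. She also pays for a new edge. Its other endpoint lies in $Z\setminus\{u\}$ and so outside $T_u$. By \eqref{P1} this edge has weight at least $\ell(u)/\beta$, which contradicts \eqref{eq:save}.

\emph{Proof of (2).} Let $G'$ be connected and differ from $T$ only in edges at $u$. Then $u$ has an edge into every component of $T-u$. For a child $c$, her edge into $T_c$ has weight at least $\ell(c)/\beta$ by \eqref{P2}. If $u\ne r$, her edge into $V\setminus T_u$ has weight at least $\ell(u)/\beta$ by \eqref{P1}. So \eqref{eq:save} fails.

\emph{Proof of (3).} Suppose that \eqref{eq:save} holds for all members of a deviating coalition $\Gamma$. Then $r\notin\Gamma$, since $r$ pays nothing. By \eqref{P1}, every edge that a member $v$ buys in $G'$ has both endpoints in $T_v$. Choose $u\in\Gamma$ with no proper ancestor in $\Gamma$. For every $v\in\Gamma$, the set $T_v$ is contained in $T_u$ or disjoint from it, so no member buys an edge that leaves $T_u$. The other agents buy only tree edges different from $\{u,p(u)\}$. Hence $G'$ is disconnected, a contradiction.
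\end{proof}

\section{Approximate Equilibria on General Host Graphs}\label{sec:general}
We first construct a shallow padded tree. Then we show that the tree is also light if the construction is run on a greedy spanner.

The idea is to delete the edges of the graph scale by scale, from long to short, while maintaining an estimate of each node's distance from the root. If the estimate of a node would grow by too much, the node keeps one edge of the current scale as its parent edge, and its estimate is frozen. The frozen value is then clearly better than every alternative nearby, and this forces all nearby nodes into its subtree.

\begin{theorem}\label{thm:padded}
Let $Q$ be a connected graph with positive edge weights and let $r$ be a node. One can compute in polynomial time a spanning tree rooted at $r$ that is $19$-padded and $\frac{19}{3}$-shallow in $Q$.
\end{theorem}
\begin{proof}
Put $\varepsilon=\frac2{11}$. A positive number has \emph{scale} $i\in\mathbb Z$ if it lies in $(2^{i-1},2^i]$. Let $Q_i$ be the spanning subgraph formed by the edges of weight at most $2^i$, and let $d_i=d_{Q_i}$. Note that $d_i(x,y)=d_Q(x,y)$ whenever $d_Q(x,y)\le2^i$.

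\paragraph{The algorithm.}
Choose $h$ with $2^h\ge w(Q)$. We run phases $i=h,h-1,\dots$ and stop as soon as $Q_i$ has no edges. At the start of phase $i$ we have a set $A_i$ of \emph{anchors}, and each anchor $a$ has a permanent label $f(a)$. Initially $A_h=\{r\}$ and $f(r)=0$. Define
\[
\varphi_i(v)=\min_{a\in A_i}\bigl(f(a)+d_i(a,v)\bigr).
\]
Clearly $\varphi_i(x)\le\varphi_i(y)+d_i(x,y)$ for all $x,y$. Phase $i$ starts with $A=A_i$. Throughout the phase we write
\[
\psi(v)=\min_{a\in A}\bigl(f(a)+d_{i-1}(a,v)\bigr)
\]
for the current set $A$. This value may be infinite. We scan all nodes in order of non-decreasing $\varphi_i$. If the scanned node $u$ satisfies
\begin{equation}\label{eq:test}
\psi(u)>\varphi_i(u)+\varepsilon2^i,
\end{equation}
then we \emph{anchor} it. That is, we add $u$ to $A$, set $f(u)=\varphi_i(u)$, and choose a neighbor $p(u)$ of $u$ in $Q_i$ such that, with $\ell(u)=w(u,p(u))$,
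\begin{equation}\label{eq:parent}
f(u)=\varphi_i(p(u))+\ell(u).
\end{equation}
After the scan we set $A_{i-1}=A$, so that $\varphi_{i-1}$ is the final $\psi$.

\paragraph{The labels.}
We show by induction that $\varphi_i$ is finite and agrees with $f$ on $A_i$. This is true for $i=h$. Suppose it is true for $i$. Then no node of $A_i$ satisfies \eqref{eq:test}, so no label is overwritten. For $u\notin A_i$, the predecessor of $u$ on a path that attains $\varphi_i(u)$ satisfies \eqref{eq:parent}, so $p(u)$ exists. All $a\in A$ satisfy $f(a)=\varphi_i(a)$, and $d_{i-1}\ge d_i$. Hence $\psi\ge\varphi_i$ throughout the phase, with equality on $A$. Moreover, once $v$ has been scanned we have $\psi(v)\le\varphi_i(v)+\varepsilon2^i$. This completes the induction and shows that
\begin{equation}\label{eq:mono}
\varphi_i\le\varphi_{i-1}\le\varphi_i+\varepsilon2^i.
\end{equation}
When $Q_i$ has no edges, the finiteness of $\varphi_i$ means that all nodes are anchors, and so $\varphi_i=f$. Summing \eqref{eq:mono} gives, for every phase $i$,
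\begin{equation}\label{eq:close}
\varphi_i\le f\le\varphi_i+2\varepsilon2^i.
\end{equation}

Let $u$ be anchored in phase $i$. Then $\ell(u)$ has scale $i$. Indeed, $p(u)$ was scanned before $u$ by \eqref{eq:parent}. If $\ell(u)\le2^{i-1}$, then at the time of the test
\[
\psi(u)\le\psi(p(u))+\ell(u)\le\varphi_i(p(u))+\varepsilon2^i+\ell(u)=\varphi_i(u)+\varepsilon2^i,
\]
contrary to \eqref{eq:test}. In particular, phase $i$ can be skipped if no edge has scale $i$, so the running time is polynomial. Since $2\varepsilon2^i<4\varepsilon\ell(u)=\frac8{11}\ell(u)$, equations \eqref{eq:parent} and \eqref{eq:close} yield
\begin{equation}\label{eq:slope}
f(u)-f(p(u))\ge\tfrac3{11}\,\ell(u)>0.
\end{equation}
Thus the parent pointers have no cycle, and they form a spanning tree $T$ rooted at $r$.

Next, let $x\ne y$ and let $j$ be the scale of $d_Q(x,y)$. By \eqref{eq:close},
\begin{equation}\label{eq:lip}
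f(x)\le\varphi_j(y)+d_j(x,y)+2\varepsilon2^j\le f(y)+\tfrac{19}{11}\,d_Q(x,y).
\end{equation}

\paragraph{Shallowness and (P2).}
Summing \eqref{eq:slope} along a tree path and applying \eqref{eq:lip} gives
\[
\tfrac3{11}\,d_T(y,x)\le f(x)-f(y)\le\tfrac{19}{11}\,d_Q(y,x)
\]
whenever $y$ is an ancestor of $x$. For $y=r$ this says that $T$ is $\frac{19}3$-shallow. For $y=p(u)$ and $x\in T_u$ it gives $d_Q(p(u),x)\ge\frac3{19}\ell(u)$, which implies \eqref{P2}.

\paragraph{Property (P1).}
Let $u$ be anchored in phase $i$ and put $\Delta=\varepsilon2^i$. We claim that
\begin{equation}\label{eq:margin}
f(a)+d_{i-1}(a,u)>f(u)+\Delta\qquad\text{for all }a\in A_{i-1}\setminus\{u\}.
\end{equation}
If $a$ became an anchor before $u$, this is the test \eqref{eq:test} for $u$. Otherwise $a$ was anchored later in phase $i$. Then $f(a)\ge f(u)$, and the test for $a$ gives $f(u)+d_{i-1}(u,a)>f(a)+\Delta$. Hence $d_{i-1}(u,a)>\Delta$, and \eqref{eq:margin} follows.

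Put $\theta=f(u)+\Delta/2$ and
\[
B=\{x : f(x)\le\theta\text{ and }d_{i-1}(u,x)\le\Delta/2\}.
\]
By \eqref{eq:margin} and the triangle inequality,
\begin{equation}\label{eq:others}
f(a)+d_{i-1}(a,x)>\theta\qquad\text{for all }x\in B\text{ and }a\in A_{i-1}\setminus\{u\}.
\end{equation}
We show that $B\subseteq T_u$. Let $x\in B\setminus\{u\}$. Then $x\notin A_{i-1}$, since otherwise $a=x$ would violate \eqref{eq:others}. So $x\ne r$, the node $x$ was anchored in some phase $j\le i-1$, and its parent edge belongs to $Q_{i-1}$. Let $y=p(x)$, and let $a\in A_{i-1}$ attain $\varphi_{i-1}(y)$. By \eqref{eq:mono} and \eqref{eq:parent},
\[
f(a)+d_{i-1}(a,x)\le\varphi_{i-1}(y)+\ell(x)\le\varphi_j(y)+\ell(x)=f(x)\le\theta.
\]
Now \eqref{eq:others} forces $a=u$. Therefore $f(u)+d_{i-1}(u,y)=\varphi_{i-1}(y)\le\theta$. As also $f(y)<f(x)\le\theta$, we get $y\in B$. Thus the tree path from $x$ towards $r$ can neither leave $B$ nor reach $r$ before it meets $u$. This proves $B\subseteq T_u$.

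Finally, let $d_Q(u,x)<\ell(u)/19\le2^i/19$. Then $d_{i-1}(u,x)=d_Q(u,x)\le 2^i/11=\Delta/2$, and \eqref{eq:lip} gives $f(x)\le f(u)+2^i/11=\theta$. So $x\in B\subseteq T_u$, which proves \eqref{P1}.
\end{proof}

For efficiency we also have to bound the weight of the tree. The next lemma shows that every padded tree is light in a graph where no edge has a short detour. Its proof considers the least length needed to come within distance $\rho$ of all nodes. Many tree edges of one scale force this length to drop as $\rho$ passes that scale.

\begin{lemma}\label{lem:light}
Let $0<\delta\le1$. Let $Q$ be a connected graph with positive edge weights such that
\begin{equation}\label{eq:girth}
d_{Q-e}(x,y)>(1+\delta)\,w(e)\qquad\text{for every edge }e=\{x,y\}\text{ of }Q.
\end{equation}
Then every $19$-padded spanning tree $T$ of $Q$ has weight $\bigO\bigl(\frac1\delta\log\frac2\delta\bigr)\cdot\MST(Q)$.
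\end{lemma}
\begin{proof}
Fix a minimum spanning tree $M$ of $Q$. We regard every edge $e$ as a line segment of length $w(e)$, so that we can speak of points inside edges. For $\rho>0$, let $Q^\rho$ consist of $M$ and all edges of weight at most $\rho$. A \emph{$\rho$-skeleton} is a connected set $K\subseteq Q^\rho$, formed by finitely many closed subsegments or single points, such that every node can reach $K$ by a route of length at most $\rho$ in $Q^\rho$. Let $|K|$ be its length, and let $\Phi(\rho)$ be the infimum of $|K|$ over all $\rho$-skeletons. The function $\Phi$ is non-increasing. Since $M$ is a skeleton, $0\le\Phi\le w(M)$.

Let $\lambda$ be the largest integer power of $2$ with $\lambda\le\delta/456$. For an integer power $L$ of $2$, let $U_L$ be the set of nodes $u\ne r$ with $L/2<\ell(u)\le L$ whose parent edge is not in $M$. We will show that
\begin{equation}\label{eq:drop}
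\Phi(\lambda L)-\Phi(2L)\ \ge\ \frac{\lambda L}{458}\,\bigl(|U_L|-1\bigr).
\end{equation}
This implies the lemma as follows. By \eqref{eq:girth}, every edge outside $M$ has weight less than $w(M)$. So the values $L$ with $U_L\neq\emptyset$ sum to at most $4w(M)$. The left side of \eqref{eq:drop} is a sum of $\log_2(2/\lambda)$ consecutive differences $\Phi(2^j)-\Phi(2^{j+1})$, so its sum over all $L$ is at most $\log_2(2/\lambda)\,w(M)$. Hence
\[
w(T)\le w(M)+\sum_L|U_L|\,L\le\Bigl(5+\frac{458}{\lambda}\log_2\frac2\lambda\Bigr)w(M).
\]

To prove \eqref{eq:drop}, let $U=U_L$, $k=|U|$, and $\rho=\lambda L$. We may assume $k\ge2$. Note that $6\rho\le\delta L/76$. We take any $\rho$-skeleton $K$ and turn it into a $2L$-skeleton that is shorter by at least $\rho k/458$.

\paragraph{Step 1: Pruning.}
Break all cycles of $K$ by removing open intervals of total length less than $\rho$. Every node is within distance $2\rho$ of the resulting tree. Root this tree at a point $o$. Let $K'$ be the subtree consisting of $o$ and all points from which a path of length $\rho$ descends. Every point of the tree is within distance $\rho$ of $K'$, so every node is within distance $3\rho$ of $K'$ in $Q^\rho$.

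Let $\Lambda$ be the number of leaves of $K'$ other than $o$. Below each of them a path of length $\rho$ was discarded, and these paths are disjoint. Thus
\begin{equation}\label{eq:prune}
|K'|\le|K|-\rho\Lambda.
\end{equation}

\paragraph{Step 2: Choosing disjoint intervals.}
For $u\in U$, choose points $x_u,y_u\in K'$ within distance $3\rho$ in $Q^\rho$ of $u$ and of $p(u)$, respectively. Among two distinct nodes of $U$, one is not a descendant of the other in $T$. By \eqref{P1} their distance exceeds $L/38$. So the points $x_u$ have pairwise distance more than $L/38-6\rho\ge L/76$. In particular, $K'$ is not a single point.

Cutting $K'$ at $o$ and at all branching points yields at most $2\Lambda$ paths. Assign each $x_u$ to one such path that contains it. Along each path, group the assigned points into consecutive blocks of $229$, leaving at most $228$ points over. Let $U'$ be the set of nodes $u$ for which $x_u$ is the middle point of a block. Then $|U'|\ge k/229-2\Lambda$.

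For $u\in U'$, let $I_u$ be the closed interval on its path with center $x_u$ and radius $(1+\delta/2)\ell(u)\le 3L/2$. Both ends of the block are more than $114\cdot L/76=3L/2$ away from $x_u$. So these intervals exist, are pairwise disjoint, and contain no branching point of $K'$.

We have $y_u\notin I_u$. Otherwise $Q^\rho$ would contain a route from $u$ to $p(u)$ of length at most
\[
6\rho+(1+\delta/2)\ell(u)\le(1+\delta)\ell(u).
\]
The edge $\{u,p(u)\}$ is not in $M$ and has weight more than $\rho$, so it is not in $Q^\rho$. The route would therefore contradict \eqref{eq:girth}.

Say that $u,v\in U'$ conflict if $y_u\in I_v$ or $y_v\in I_u$. Each $y_u$ lies in at most one interval, so every subgraph of the conflict graph has at most as many edges as vertices. The conflict graph is thus $3$-colorable. Its largest color class $J$ satisfies
\begin{equation}\label{eq:J}
|J|\ge\tfrac13\bigl(k/229-2\Lambda\bigr)\qquad\text{and}\qquad y_u\notin I_v\ \text{ for all }u,v\in J.
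\end{equation}

\paragraph{Step 3: Exchanging intervals for edges.}
Regard $K'$ as an abstract tree and process the nodes $u\in J$ one at a time. Attach a new arc between $x_u$ and $y_u$ that is a separate copy of the route from $x_u$ to $u$, along the edge to $p(u)$, and on to $y_u$. Its length is at most $\ell(u)+6\rho$. By \eqref{eq:J}, the point $y_u$ lies outside $I_u$ and no earlier arc is attached to $I_u$. So the cycle closed by the arc contains one entire half of $I_u$. Delete the interior of that half.

The result is again a tree. It still contains $x_u$, and it contains $I_v$ and $y_v$ for every unprocessed $v\in J$. Its length has dropped by at least
\[
\delta\ell(u)/2-6\rho\ \ge\ \delta L/4-6\rho\ \ge\ \tfrac32\rho.
\]

At the end, map the tree back into $Q$. Its image $K''$ is connected, lies in $Q^{2L}$, and is no longer than the tree. Every deleted point of $K'$ is within distance $3L/2$ of some $x_u\in K''$. So every node is within distance $3\rho+3L/2\le2L$ of $K''$ in $Q^{2L}$, and $K''$ is a $2L$-skeleton. By \eqref{eq:prune} and \eqref{eq:J},
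\[
\Phi(2L)\le|K|-\rho\Lambda-\tfrac32\rho|J|\le|K|-\frac{\rho k}{458}.
\]
Taking the infimum over $K$ proves \eqref{eq:drop}.
\end{proof}

We can now prove our main result. The choice $\delta=\frac1{19}$ gives the factor $20$.

\begin{theorem}\label{thm:main}
Let $0<\delta\le1$ and $\beta=19(1+\delta)$. There is a number $\gamma\in\bigO\bigl(\frac1\delta\log\frac2\delta\bigr)$, depending only on $\delta$, with the following property. For every host graph $H$ with non-negative weights, one can compute in polynomial time a rooted spanning tree $T$ such that, for every $\alpha>0$:
\begin{enumerate}
\item[(1)] $T$ is a $\beta$-BSE and a $\beta$-BNE of the BGNCG.
\item[(2)] $T$ is a $\beta$-SE, and hence a $\beta$-NE, of the GNCG when every edge is bought by the child.
\item[(3)] $w(T)\le\gamma\cdot\MST(H)$, and $d_T(u,V)\le\beta\cdot d_H(u,V)$ for every agent $u$. In both games, the social cost of $T$ is at most $\gamma$ times that of a social optimum.
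\end{enumerate}
If only (1) and (2) are required, one can take $\beta=19$.
\end{theorem}
\begin{proof}
Let $r$ be a median of $H$, and assume first that all weights are positive. Let $Q$ be the greedy $(1+\delta)$-spanner of $H$~\cite{ADDJS}. That is, scan the edges by non-decreasing weight, and keep an edge $e$ if the distance between its endpoints along the edges kept so far exceeds $(1+\delta)w(e)$. Then $d_H\le d_Q\le(1+\delta)d_H$. Also, $Q$ contains the tree that Kruskal's algorithm finds with the same order, so $\MST(Q)=\MST(H)$.

The graph $Q$ satisfies \eqref{eq:girth}. Otherwise some edge $e$ lies on a cycle of $Q$ of length at most $(2+\delta)w(e)$. The last scanned edge $e'$ of this cycle has $w(e')\ge w(e)$. So the rest of the cycle has length at most $(1+\delta)w(e')$, and $e'$ would not have been kept.

Let $T$ be the tree that Theorem~\ref{thm:padded} yields for $Q$ and $r$. It is $\beta$-padded and $\frac\beta3$-shallow in $H$. By Lemma~\ref{lem:light} we have $w(T)\le\gamma\cdot\MST(H)$, where we may take $\gamma\ge\beta$.

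If there are edges of weight $0$, first contract every component that they form, and keep a lightest edge between any two components. This changes neither distances nor the minimum spanning tree weight. Construct the tree for the contracted graph, rooted at the component of $r$. Then expand every component into a spanning tree of weight $0$, and root the result at $r$. Every positive tree edge separates the same components as before, and \eqref{P1} and \eqref{P2} are trivial for edges of weight $0$. So padding, shallowness, and the weight bound all carry over.

Now (1) and (2) follow from Lemma~\ref{lem:stable}, and the bound on the distance costs follows from Lemma~\ref{lem:median}. A social optimum is connected, so its weight is at least $\MST(H)$, and its distances are at least those in $H$. This proves (3). For the last claim, skip the spanner step.
\end{proof}

The same tree serves for other variants of the games. The stability proof remains valid if every agent has her own edge price $\alpha_u$. Theorem~\ref{thm:main} also holds if the distance cost of $u$ is $\max_v d_G(u,v)$. In that case Lemma~\ref{lem:median} is replaced by the bound $d_T(u,v)\le s\bigl(2d_H(u,r)+d_H(u,v)\bigr)\le3s\max_x d_H(u,x)$.

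\section{Exact Equilibria on Host Graphs with Metric Edge Weights}\label{sec:metric}
We now show that the BGNCG can fail to have exact equilibria, even for its weakest solution concept. A \emph{kernel} of a loopless digraph is a vertex set $I$ such that a vertex belongs to $I$ if and only if none of its out-neighbors does. A directed triangle has no kernel, and deciding whether a digraph has a kernel is NP-complete (Chv\'atal; see~\cite[Problem GT57]{GJ}). We represent every vertex by an optional edge, which is worth its price exactly if the edges of all its out-neighbors are absent.

\begin{theorem}\label{thm:hard}
For every $\alpha>0$ there is a metric BGNCG instance without a connected pairwise stable network. For every fixed rational $\alpha>0$, deciding whether a metric instance has such a network is NP-complete.
\end{theorem}
\begin{proof}
Pairwise stability can be checked in polynomial time, so the problem is in NP. Let $D$ be a loopless digraph on $\{1,\dots,N\}$, where $N\ge2$, with in-degrees $\deg^-(i)$ and out-degrees $\deg^+(i)$. We build an instance that has a connected pairwise stable network if and only if $D$ has a kernel. For fixed rational $\alpha$ the construction takes polynomial time, so both claims follow.

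\paragraph{The instance.}
Put $\tau=4\lceil\alpha\rceil$ and $R=\lceil3\tau N/\alpha\rceil$. Then $\alpha R\ge6\tau$ and $R\ge24$. We define a graph $X$ whose vertices we call \emph{sites}. It has a site $o$, sites $a_i$ and $b_i$ for every vertex $i$, and a site $t_{ij}$ for every arc $(i,j)$. Its \emph{fixed} edges are the following.
\begin{center}
\begin{tabular}{lcccccc}
\toprule
edge & $\{a_i,a_j\}$, $i\ne j$ & $\{o,a_i\}$ & $\{o,b_i\}$ & $\{o,t_{ij}\}$ & $\{t_{ij},b_j\}$ & $\{t_{ij},b_i\}$\\
weight & $1$ & $R$ & $3$ & $3$ & $1$ & $2$\\
\bottomrule
\end{tabular}
\end{center}
In addition, $X$ has the \emph{optional} edges $e_i=\{a_i,b_i\}$ of weight $R$. Every edge of $X$ is the unique shortest path between its endpoints. Since the weights are integers, every route through a third site is longer by at least $1$.

We place $n_z$ agents on site $z$. The host weight between two agents is the distance of their sites in $X$, so the instance is metric. Let $n_o=n_{a_i}=\lfloor\alpha R\rfloor+1$ and $n_{t_{ij}}=\tau$. Choose the integer $n_{b_i}$ such that
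\begin{equation}\label{eq:window}
\alpha R<3n_{b_i}+2\tau\deg^-(i)+\tau\deg^+(i)<\alpha R+\tau.
\end{equation}
This is possible because $\tau\ge4$. From $\alpha R\ge3\tau N$ we get $n_{b_i}>\tau$. So every site has more than $3\alpha$ agents.

\paragraph{From agents to sites.}
In a connected pairwise stable network, agents on the same site are at distance $0$, since otherwise they would add the free edge between them. Hence at most one edge joins any two sites, as a second one could be removed without changing distances. The network is thus described by a connected graph $Y$ on the sites, in which a pair $e=\{x,y\}$ has weight $w(e)=d_X(x,y)$. Define the \emph{value} of $e$ to $x$ as
\[
\sum_z n_z\bigl(d_{Y-e}(x,z)-d_{Y+e}(x,z)\bigr).
\]
Call $Y$ \emph{stable} if every edge $e$ of $Y$ has value at least $\alpha w(e)$ to both endpoints, and every other pair $e$ has value at most $\alpha w(e)$ to some endpoint. A connected pairwise stable network gives a stable graph $Y$. Conversely, a connected stable graph $Y$ gives a connected pairwise stable network: use a clique on every site and one edge for every edge of $Y$.

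\paragraph{Fixed edges are present.}
An edge $\{x,y\}$ of $X$ always has value at least $n_y$ to $x$. For a fixed edge $e$, both values therefore exceed $\alpha w(e)$. So every stable graph contains all fixed edges, and these edges never violate stability. From now on assume that $Y$ contains them.

\paragraph{Pairs that are not edges of $X$ are absent.}
Call the sites $b_i$ and $t_{ij}$ \emph{outer}. Unless a pair consists of some $a_i$ and an outer site, its distance in $X$ is attained by fixed edges. If such a pair is not itself a fixed edge, its value is $0$.

Now consider $e=\{a_i,z\}$ with $z$ outer. Using fixed edges, $a_i$ reaches $o$ and every $a_j$ optimally, and it reaches every outer site within distance $R+3$. So $e$ helps $a_i$ only for outer sites $z'$, and for each of them by at most $\max\{0,\,R+3-w(e)-d_X(z,z')\}$. We bound the value to $a_i$ using \eqref{eq:window} and $\alpha R\ge6\tau$.
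\begin{itemize}
\item If $z=t_{jk}$, then $w(e)\ge R+1$. The value is at most $2\tau+n_{b_k}<2\tau+\frac13(\alpha R+\tau)<\alpha R$.
\item If $z=b_j$ with $j\ne i$, then $w(e)=R+1$. The value is at most $2n_{b_j}+\tau\deg^-(j)<\frac23(\alpha R+\tau)<\alpha R$.
\end{itemize}
So every pair $e$ that is not an edge of $X$ has value less than $\alpha w(e)$ to some endpoint. No stable graph contains it, and its absence never violates stability.

\paragraph{Optional edges encode a kernel.}
It remains to consider graphs $Y$ that consist of the fixed edges and $\{e_i:i\in I\}$ for some set $I$. The value of $e_i$ to $b_i$ is at least $n_{a_i}>\alpha R$, so the decision rests with $a_i$. The edge $e_i$ can help $a_i$ only for sites at distance at most $2$ from $b_i$. The distances from $a_i$ to these sites are as follows.
\begin{center}
\begin{tabular}{lcccc}
\toprule
 & $b_i$ & $t_{ji}$ & $t_{ij}$ with $j\notin I$ & $t_{ij}$ with $j\in I$\\
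\midrule
without $e_i$ & $R+3$ & $R+3$ & $R+3$ & $R+2$\\
with $e_i$ & $R$ & $R+1$ & $R+2$ & $R+2$\\
\bottomrule
\end{tabular}
\end{center}
The top right entry comes from the path $a_i,a_j,b_j,t_{ij}$. If $q_i$ is the number of out-neighbors of $i$ in $I$, then the value of $e_i$ to $a_i$ equals
\[
3n_{b_i}+2\tau\deg^-(i)+\tau\deg^+(i)-\tau q_i.
\]
By \eqref{eq:window}, this is greater than $\alpha R$ if $q_i=0$ and less than $\alpha R$ otherwise. Hence $Y$ is stable if and only if $I=\{i:q_i=0\}$, that is, if and only if $I$ is a kernel of $D$.
\end{proof}

It follows that the stability factor in Theorem~\ref{thm:main} cannot be brought arbitrarily close to $1$, even if we give up efficiency, allow cycles, and let the network depend on $\alpha$.

\begin{corollary}\label{cor:none}
For every $\alpha>0$ there are a number $\beta_0>1$ and a metric BGNCG instance that has no $\beta_0$-BNE and no $\beta_0$-BSE.
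\end{corollary}
\begin{proof}
Take the instance from the first part of Theorem~\ref{thm:hard}. In a disconnected network, one agent can add edges to all other components. This makes all costs finite, so the network is not a $\beta$-BNE or a $\beta$-BSE for any $\beta$. Every connected network admits a removal or an addition of a single edge that strictly benefits the agents who perform it. Such a move is allowed under both concepts. There are finitely many networks, so we can choose $\beta_0>1$ below all the improvement factors of these moves.
\end{proof}

\section{Conclusion and Outlook}
With weighted edges, exact equilibria of the bilateral game may fail to exist, and the instances with a connected pairwise stable network have no efficient characterization unless $\mathrm P=\mathrm{NP}$. If the agents tolerate a constant factor, this obstacle disappears in both the bilateral and the unilateral game. One efficiently computable tree then withstands all coalitions at all edge prices, and it is socially optimal up to a constant.

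The best stability factor that can be guaranteed in the BGNCG lies in $(1,19]$, and its value remains open. Networks that depend on $\alpha$ and contain cycles may do considerably better than our tree, and we expect that a much smaller efficiency constant is possible. Our networks are also designed centrally. It would be interesting to know whether the agents can reach a constant-approximate equilibrium on their own, by a natural sequence of improving moves.

\end{document}
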